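\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Uniqueness of self-similar blow-up profiles for\\ equivariant wave maps and Yang--Mills fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract:}
We consider the equation
\[
(1-\rho^2)u''+\Big(\frac{b+1}{\rho}-2\rho\Big)u'+\frac{f(u)}{\rho^2}=0,\qquad 0<\rho<1,
\]
for self-similar corotational wave maps into $S^d$, $3\le d\le 6$, and for self-similar equivariant Yang--Mills fields, $5\le d\le 9$. We shoot from the origin and follow the variation with respect to the shooting parameter through all nodal intervals. For each $k\ge0$, we show that exactly one regular solution has $k$ interior zeros and vanishes on the light cone, and that it is nondegenerate. This determines all smooth blow-up profiles in the odd dimensions of these ranges. In particular, Bizo\'n's family of self-similar wave maps in $3+1$ dimensions has exactly one member for each nodal number, and there are no other profiles. We also prove uniqueness and compute the Morse index for all equivariant shrinkers of the two corresponding heat flows.}

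\section{Introduction and main results}

This paper is concerned with the equation
\begin{equation}\label{eq:profile}
(1-\rho^2)u''+\Big(\frac{b+1}{\rho}-2\rho\Big)u'+\frac{f(u)}{\rho^2}=0,\qquad 0<\rho<1,
\end{equation}
in the following two cases:
\[
\begin{array}{llllll}
\text{(WM)} & 3\le d\le 6, & b=d-2, & f(u)=\frac{d-1}{2}\sin 2u, & u_*=\frac\pi2, & j=1;\\[3pt]
\text{(YM)} & 5\le d\le 9, & b=d-4, & f(u)=(d-2)u(1-u^2), & u_*=1, & j=2.
\end{array}
\]
We write $\beta=f'(0)$, so that $\beta=b+1$ for (WM) and $\beta=b+2$ for (YM). The dimensions listed are exactly those with $b\ge1$ and $b^2<4\beta$. The solutions that are smooth at the origin and equal $u_*$ there form a one-parameter family
\begin{equation}\label{eq:data}
u(\rho,\alpha)=u_*-\alpha\rho^j+O(\rho^{j+2}).
\end{equation}
We take $\alpha>0$ (see Remark~\ref{rem:neg} for $\alpha<0$), and call such a solution a \emph{smooth profile} if it belongs to $C^\infty[0,1]$.

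Equation \eqref{eq:profile} is obtained by inserting $u=u(r/(t_*-t))$ into
\[
u_{tt}=u_{rr}+\frac{b+1}{r}u_r+\frac{f(u)}{r^2}.
\]
In case (WM) this is the equation of corotational wave maps $\mathbb R^{1+d}\to S^d$, where $\frac\pi2-u$ is the polar angle and $u=0$ is the equator. In case (YM) it is the $SO(d)$-equivariant Yang--Mills equation on $\mathbb R^{1+d}$. The point $\rho=1$ is the backward light cone. By finite speed of propagation, each smooth profile gives a solution that blows up from smooth data.

The first profile for (WM) with $d=3$ is due to Shatah \cite{Sh}. Its closed form, $\frac\pi2-u=2\arctan\rho$, was found by Turok and Spergel \cite{TS}, and its stability was proved in \cite{Do,CDX}. Further profiles were discovered numerically by \AA minneborg and Bergstr\"om \cite{AB}. Bizo\'n \cite{Bi1} then proved that there is a smooth profile with any prescribed number of zeros, and he obtained the analogous family for (YM) with $d=5$ in \cite{Bi2}. For higher dimensions we refer to \cite{CST,BB2,BBM}. The excited profiles matter for the dynamics: in numerical experiments, the first of them separates blow-up from dispersion \cite{BCT,BBM}.

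These existence proofs are topological shooting arguments. They leave open whether the number of zeros determines the profile, as the numerical tables indicate, and hence whether the known list is complete. For solutions without zeros, uniqueness is a convexity phenomenon familiar from harmonic maps into a hemisphere \cite{JK}. For excited profiles we know of no earlier uniqueness theorem, even for $d=3$ and one zero. We prove such a theorem here for every number of zeros.

The corresponding question for $\Delta u-u+|u|^{p-1}u=0$ is the conjecture of Berestycki and Lions. Ground states were treated by Coffman \cite{Co} and Kwong \cite{Kw}. Bound states were treated by Tang \cite{Ta} for $n\ge3$, and by C.~Zhang and X.~Zhang \cite{ZZ} for $n=2$ and for a sublinear nonlinearity. Subsequent work includes \cite{LSZ,GJL,Ba}. These papers deal with decaying solutions of scalar field equations, and their results do not apply to \eqref{eq:profile}.

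We shall see that $\gamma(\alpha):=\lim_{\rho\uparrow1}u(\rho,\alpha)$ exists for all $\alpha>0$. Our main theorem classifies the solutions \eqref{eq:data}.

\begin{theorem}\label{thm:main}
Assume (WM) or (YM). There are numbers
\[
0<\alpha_0<\alpha_1<\alpha_2<\cdots,\qquad \lim_{k\to\infty}\alpha_k=\infty,
\]
with the following properties.
\begin{enumerate}
\item[(i)] $\gamma(\alpha)=0$ if and only if $\alpha=\alpha_k$ for some $k\ge0$. The solution $u_k:=u(\cdot,\alpha_k)$ has exactly $k$ zeros in $(0,1)$.
\item[(ii)] The variation $\partial_\alpha u(\cdot,\alpha_k)$ has exactly $k$ zeros in $(0,1)$, one between any two consecutive zeros of $u_k$ in $(0,1]$, and it does not vanish at $\rho=1$. Thus the linearization of \eqref{eq:profile} at $u_k$ has no nontrivial bounded solution vanishing at $\rho=1$.
\item[(iii)] If $\alpha<\alpha_0$, then $u(\cdot,\alpha)$ is positive and decreasing. The map $\gamma$ is a decreasing bijection from $(0,\alpha_0)$ onto $(0,u_*)$.
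\item[(iv)] If $\alpha\in(\alpha_k,\alpha_{k+1})$, then $u(\cdot,\alpha)$ has exactly $k+1$ zeros in $(0,1)$, and $0<|\gamma(\alpha)|\le\frac13$.
\end{enumerate}
\end{theorem}

In odd dimensions, smoothness at the light cone is an algebraic condition on $\gamma(\alpha)$. This leads to the following classification.

\begin{theorem}\label{thm:smooth}
\begin{enumerate}
\item[(i)] For (WM) with $d=3$ and for (YM) with $d=5$, the smooth profiles are exactly $u_0,u_1,u_2,\dots$. In particular, there is exactly one with any prescribed number of zeros.
\item[(ii)] For (WM) with $d=5$ and for (YM) with $d=7$, the smooth profiles are the $u_k$ and exactly one more. The additional profile is positive, with $u(1)=\pi/6$ and $u(1)=1/\sqrt5$, respectively.
\item[(iii)] For (YM) with $d=9$, the smooth profiles are the $u_k$ and exactly two more. These two are positive, with $u(1)^2=(11\pm\sqrt{105})/56$.
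\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} holds in even dimensions as well. There, however, smoothness at $\rho=1$ is not a condition on $\gamma(\alpha)$ alone, and we do not classify the smooth profiles.

As a by-product, we treat the harmonic map and Yang--Mills heat flows. Their self-similar solutions $u(r/\sqrt{t_*-t})$ satisfy
\begin{equation}\label{eq:heat}
u''+\Big(\frac{b+1}{\rho}-\frac\rho2\Big)u'+\frac{f(u)}{\rho^2}=0,\qquad \rho>0.
\end{equation}
A \emph{shrinker} is a bounded solution of \eqref{eq:heat} of the form \eqref{eq:data} with $\alpha>0$. Its linearized operator is
\[
\mathcal A=-\partial_\rho^2-\Big(\frac{b+1}{\rho}-\frac\rho2\Big)\partial_\rho-\frac{f'(u)}{\rho^2}
\qquad\text{in } L^2\big(\rho^{b+1}e^{-\rho^2/4}d\rho\big).
\]

\begin{theorem}\label{thm:heat}
Assume (WM) or (YM). Every shrinker changes sign, and for each $k\ge1$ there is exactly one shrinker with $k$ zeros. Its operator $\mathcal A$ has exactly $k$ negative eigenvalues, the largest of which is $-1$, and $0$ is not an eigenvalue.
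\end{theorem}

The existence of these shrinkers is due to Fan \cite{Fa} and Gastel \cite{Ga}. In case (WM), their spectra were studied numerically by Biernat and Bizo\'n \cite{BB1}. The spectral assertion is known for the first shrinker in particular cases: see Biernat and Donninger \cite{BD} for a computer-assisted proof for (WM) with $d=3$, and Glogi\'c and Sch\"orkhuber \cite{GS} for Weinkove's explicit Yang--Mills shrinker. Theorem~\ref{thm:heat} covers every $k$.

\medskip
We take our strategy from Tang \cite{Ta} and Zhang--Zhang \cite{ZZ}. One shows that the variation $v$ has exactly one zero in each phase of $u$, and concludes that the number of zeros of $u$ can only jump upwards. The zeros of $v$ are controlled by two Wronskians $M$ and $Q$, a combination $T$ of them with a variable coefficient, and a positive function $P$ of Pohozaev type. The present problem calls for two changes.
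\begin{itemize}
\item Here $f(u)/u$ decreases in $|u|$. Sturm comparison with $u$ therefore bounds the number of zeros of $v$ from above, and the difficulty is the lower bound. Comparison with the scaling generator does not give that bound, because the damping in \eqref{eq:profile} increases towards the light cone. We let the coefficient in $T$ depend on the damping rather than on $u$.
\item We do not pair points at which $|u|$ takes the same value. Instead, we show that $(M,T)$ solves a cooperative linear system after the first zero of $u$. The coefficient in $T$ is chosen so that the unbounded part of the damping cancels in the decisive quadratic form. An amplitude estimate then makes this form positive in all later phases at once.
\end{itemize}

Section~2 contains the amplitude estimate and the positivity of $P$. Section~3 treats the first phase, and Section~4 proves the phase transition lemma. Theorems~\ref{thm:main} and~\ref{thm:smooth} are proved in Section~5, and Theorem~\ref{thm:heat} in Section~6. Regularity at the light cone is discussed in the Appendix.

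\section{Basic properties of regular solutions}

Put $F(u)=\int_0^uf$ and $h(u)=f(u)-uf'(u)$. Both nonlinearities are smooth and odd, and they satisfy:
\begin{enumerate}
\item[(C1)] $f>0$ on $(0,u_*)$, $f(u_*)=0$, and $F\le F(u_*)$ on $\mathbb R$;
\item[(C2)] $0<-f''(u)\le 6\beta u$ on $(0,u_*)$;
\item[(C3)] $h(u)/u\ge\beta-f(u)/u$ on $(0,u_*)$.
\end{enumerate}
For (WM), condition (C3) is the inequality $\tan u\ge u$. Since $h'=-uf''$, condition (C2) gives
\begin{equation}\label{eq:fh}
\beta(1-u^2)\le\frac{f(u)}u<\beta,\qquad 0<\frac{h(u)}u\le2\beta u^2\qquad(0<|u|<u_*).
\end{equation}

We fix constants $c>1$ and $A>0$, depending only on $b$, as in the following table. The last two rows are upper bounds for $q:=\exp\big(-2\pi b/\sqrt{4\beta-b^2}\big)$.
\[
\begin{array}{c|ccccc}
b&1&2&3&4&5\\ \hline
c&3&4&6&16&21\\
A^2&1/9&1/50&1/250&10^{-3}&10^{-4}\\ \hline
q\ \text{for (WM)}&0.094&0.012&0.001&10^{-5}&\\
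q\ \text{for (YM)}&0.151&0.027&0.004&2\cdot10^{-4}&10^{-7}
\end{array}
\]
With $\nu=1-\frac1c$ and $\varepsilon=\frac1c+\frac1{c-1}$, we have
\begin{equation}\label{eq:c1}
(1+2bc)A^2+\frac{b^2}{4\beta\nu}<1
\end{equation}
and
\begin{equation}\label{eq:c2}
\frac{(b+\varepsilon)^2}{4\beta\nu}<1 .
\end{equation}
It is enough to check these for the smallest $\beta$ occurring with each $b$, namely $\beta=2,3,4,5,7$. The left side of \eqref{eq:c1} is then below $0.97$, $0.79$, $0.83$, $0.99$, $0.96$. That of \eqref{eq:c2} is below $0.64$, $0.75$, $0.86$, $0.91$, $0.98$.

The substitution $u=u_*-\rho^j\tilde u$ turns \eqref{eq:profile} near $\rho=0$ into a regular radial problem in dimension $b+2+2j$, with $\tilde u(0)=\alpha$. Hence the solution \eqref{eq:data} exists locally and is smooth in $(\rho,\alpha)$. We set
\[
v:=-\partial_\alpha u=\rho^j+O(\rho^{j+2}).
\]

In Sections 2--5 the independent variable is $s\in(-\infty,0)$, where $\rho=1/\cosh s$. The light cone is now $s=0$, and primes on functions of $s$ denote $d/ds$. The equations for $u$ and $v$ become
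\begin{equation}\label{eq:u}
u''+a u'+f(u)=0,\qquad Lv:=v''+av'+f'(u)v=0,\qquad a(s)=b\coth|s| .
\end{equation}
With $w=|\sinh s|^{-b}$ we have
\begin{equation}\label{eq:a}
w'=aw,\qquad a>b,\qquad a'=\frac{a^2-b^2}{b},\qquad \frac{a''}{a'}=\frac{2a}b>2 .
\end{equation}
We also record that
\begin{equation}\label{eq:L}
Lu=-h(u),\qquad L(u')=-a'u' .
\end{equation}
Let $\mathcal N(\alpha)$ be the number of zeros of $u$ in $(-\infty,0)$.

\begin{proposition}\label{prop:basic}
Let $\alpha>0$.
\begin{enumerate}
\item[(i)] The solution exists on $(-\infty,0)$, satisfies $|u|<u_*$, and has only simple zeros.
\item[(ii)] The functions $u$ and $v$ extend to $s=0$, continuously in $(s,\alpha)$. Moreover $\gamma\in C^1$, $\gamma'(\alpha)=-v(0)$, and $\gamma(0+)=u_*$.
\item[(iii)] There is $s_0<0$, independent of $\alpha$, such that $u$ has at most one zero in $[s_0,0]$. In particular, $\mathcal N(\alpha)<\infty$.
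\item[(iv)] $\mathcal N(\alpha)=0$ for small $\alpha$, and $\mathcal N(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The energy $E=\frac12u'^2+F(u)$ satisfies $E(-\infty)=F(u_*)$ and $E'=-au'^2$. So $E<F(u_*)$, which gives (i) and a uniform bound for $u'$. Since $a>0$, we have $(v^2+v'^2)'\le C(v^2+v'^2)$. Thus $v$ and $v'$ are bounded up to $s=0$, locally uniformly in $\alpha\ge0$, and (ii) follows.

For (iii), choose $s_0$ with $a(s_0)\ge2\sqrt\beta$. The function $y=e^{\sqrt\beta s}u$ solves
\[
y''+(a-2\sqrt\beta)y'+\big(\beta-a\sqrt\beta+f(u)/u\big)y=0 .
\]
By \eqref{eq:fh}, the last coefficient is negative on $[s_0,0)$ wherever $u\ne0$. Hence $y$ has neither a positive maximum nor a negative minimum in $(s_0,0)$, and it cannot vanish twice in $[s_0,0]$.

The first part of (iv) follows from (ii). As $\alpha\to\infty$, the functions $u(\alpha^{-1/j}\rho,\alpha)$ converge locally uniformly to a limit which, in the variable $\log\rho$, solves $u''+bu'+f(u)=0$ and leaves $u_*$. Its energy decreases, so it tends to $0$. Since $b^2<4\beta$, the origin is a focus, and the limit has infinitely many simple zeros.
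\end{proof}

\begin{lemma}\label{lem:decay}
Let $y=u$ or $y=v$. If $y(0)=0$, then $y=O(|s|^{b+1})$, $y'=O(|s|^b)$ and $y''=O(|s|^{b-1})$ as $s\uparrow0$.
\end{lemma}

\begin{proof}
We have $y=O(|s|)$ and $(wy')'=O(|s|^{-b}|y|)$. If $y=O(|s|^m)$ with $1\le m\le b-1$, then $wy'=O(|s|^{m-b})$, and so $y=O(|s|^{m+1})$. Thus $y=O(|s|^b)$, and then $wy'$ is bounded. The estimate for $y''$ follows from \eqref{eq:u}.
\end{proof}

The next statement is proved in the Appendix.

\begin{proposition}\label{prop:reg}
Let $b$ be odd, and let a solution of \eqref{eq:profile} have a finite limit $\gamma$ at $\rho=1$. It is $C^\infty$ up to $\rho=1$ if and only if $\Pi_b(\gamma)=0$, where
\[
\Pi_1=f,\qquad \Pi_3=f\,(f'-2),\qquad \Pi_5=f\,\big[2(f'-4)(f'-6)+ff''\big].
\]
\end{proposition}

\subsection{Phases and amplitudes}

Let $z_1<\dots<z_k$ be the zeros of $u$ in $(-\infty,0)$. They divide this interval into $k+1$ \emph{phases}. Phase~1 is $(-\infty,z_1)$, or all of $(-\infty,0)$ if $k=0$. Since $(wu')'=-wf(u)$ and $wu'\to0$ as $s\to-\infty$, we have $u'<0$ in Phase~1.

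The following estimate compares \eqref{eq:u} with a linear damped oscillator.

\begin{lemma}\label{lem:amp}
If $k\ge1$, then $|u|\le A$ on $[z_1,0]$.
\end{lemma}

\begin{proof}
Let $\sigma(u)=\operatorname{sgn}(u)\sqrt{2F(u)}$. From $f'\le\beta$ we get $f^2\le2\beta F$, so that $0<d\sigma/du\le\sqrt\beta$ on $(-u_*,u_*)$. Write $\sigma(u)=R\cos\vartheta$ and $u'=-R\sin\vartheta$, with $\vartheta(-\infty)=0$ and $R(-\infty)^2=2F(u_*)$. Then
\[
R'=-aR\sin^2\vartheta,\qquad \vartheta'=\frac{d\sigma}{du}-a\sin\vartheta\cos\vartheta .
\]
In particular, $\vartheta\ge\pi/2$ on $[z_1,0)$. Define
\[
\Gamma(\vartheta)=\int_0^\vartheta\frac{b\sin^2t}{\sqrt\beta-b\sin t\cos t}\,dt .
\]
The denominator is positive because $b^2<4\beta$, and $\Gamma(\pi)=\pi b/\sqrt{4\beta-b^2}$. We compute
\[
\big(\log R+\Gamma(\vartheta)\big)'\le\frac{\sqrt\beta\,(b-a)\sin^2\vartheta}{\sqrt\beta-b\sin\vartheta\cos\vartheta}\le0 .
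\]
Hence $F(u)\le F(u_*)\cos^2\vartheta\,e^{-2\Gamma(\vartheta)}$. On $(\pi/2,\pi)$ we have $\Gamma'<|\tan\vartheta|$, so $|\cos\vartheta|e^{-\Gamma}$ increases there. For $\vartheta\ge\pi$ it is at most $e^{-\Gamma(\pi)}$. Therefore $F(u)\le qF(u_*)$ on $[z_1,0]$.

For (WM), $F(u)/F(u_*)=\sin^2u\ge u^2/(1+u^2)$, and the table gives $q<A^2/(1+A^2)$. For (YM), $F(u)/F(u_*)=u^2(2-u^2)$, and the table gives $q<A^2(2-A^2)$. In both cases $|u|\le A$.
\end{proof}

\subsection{Positivity of an energy-type function}

Define
\begin{equation}\label{eq:P}
D:=u'^2-uu''=u'^2+auu'+uf(u),\qquad P:=wD,\qquad \omega:=-\frac{u'}{u}.
\end{equation}
By \eqref{eq:L},
\begin{equation}\label{eq:Pp}
P'=wu'\big(a'u-h(u)\big),\qquad \omega'=\frac{P}{wu^2}\quad(u\ne0).
\end{equation}

\begin{proposition}\label{prop:P}
If $\gamma(\alpha)=0$ and $k\ge1$, then $P>0$ on $(-\infty,0)$.
\end{proposition}

\begin{proof}
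We first show that $\eta:=h(u)/(a'u)$ is strictly decreasing in Phase~1. We have
\[
\frac{\eta'}{\eta}=u'\Big(\frac{h'(u)}{h(u)}-\frac1u\Big)-\frac{2a}{b}.
\]
The first term is nonpositive wherever $h(u)/u$ is nondecreasing in $u$. This holds for all $u\in(0,1)$ in case (YM). It also holds for $u\le\pi/4$ in case (WM), where $h$ is convex.

In case (WM) with $u\ge\pi/4$, the first term is at most $\omega$, because $h'\ge0$. In this range $f(u(s))$ increases with $s$, and $w'>bw$. So
\[
-wu'=\int_{-\infty}^swf(u)\le\frac{wf(u)}b,
\]
which gives $\omega<\beta/b\le2$. Thus $\eta'<0$ in all cases.

In Phase~1 we have $P'=wa'u|u'|(\eta-1)$ and $\eta(-\infty)=+\infty$. Hence $P$ first increases and then possibly decreases. Since $P(-\infty)=0$ and $P(z_1)=wu'^2>0$, it is positive on $(-\infty,z_1]$.

Now let $P\le0$ at some point of $(z_1,0)$. By \eqref{eq:P}, \eqref{eq:fh} and Lemma~\ref{lem:amp}, at this point
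\[
uu'<0,\qquad a^2\ge4f(u)/u\ge4\beta(1-A^2).
\]
By \eqref{eq:c1}, $b^2<4\beta\big(1-(1+2bc)A^2\big)$. Therefore
\[
a'=\frac{a^2-b^2}b>8c\beta A^2>\frac{h(u)}u,
\]
and \eqref{eq:Pp} gives $P'<0$. So $P$ stays negative after this point. Then $u$ has no further zero and $\omega$ decreases, so $|u|$ is bounded away from $0$ as $s\uparrow0$. This contradicts $\gamma(\alpha)=0$.
\end{proof}

\section{Analysis in Phase 1}

We introduce
\begin{equation}\label{eq:MQT}
M:=w(uv'-u'v),\qquad Q:=w(u''v-u'v'),\qquad T:=\Lambda M-Q,
\end{equation}
where
\[
\Lambda:=c(a-b),\qquad \lambda:=\frac{\Lambda}{a'}=\frac{cb}{a+b}.
\]
The three functions in \eqref{eq:MQT} tend to $0$ as $s\to-\infty$. From \eqref{eq:L} we obtain
\begin{equation}\label{eq:der}
M'=wh(u)v,\qquad Q'=-wa'u'v,\qquad T'=a'\big[cM+w\big(u'+\lambda h(u)\big)v\big].
\end{equation}
Direct substitution gives the connection identity
\begin{equation}\label{eq:conn}
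Pv=-u'M-uQ=uT-(u'+\Lambda u)M .
\end{equation}
Where $P>0$, we use \eqref{eq:conn} to eliminate $v$ from \eqref{eq:der}:
\begin{equation}\label{eq:sys}
\begin{aligned}
DM'&=-h(u)(u'+\Lambda u)\,M+uh(u)\,T,\\
DT'&=a'\Psi\,M+a'u\big(u'+\lambda h(u)\big)\,T,
\end{aligned}
\end{equation}
with
\begin{equation}\label{eq:Psi}
\Psi:=cD-\big(u'+\lambda h(u)\big)(u'+\Lambda u).
\end{equation}

\begin{lemma}\label{lem:v1}
For every $\alpha>0$, the functions $v$, $M$ and $M'$ are positive in Phase~1. If $k\ge1$, then $v(z_1)>0$ and $M(z_1)>0$. If $k=0$ and $\gamma(\alpha)>0$, then $v(0)>0$.
\end{lemma}

\begin{proof}
As long as $u$ and $v$ are positive, \eqref{eq:der} gives $M'>0$ and $M>0$. At a first zero of $v$ in Phase~1, or at $z_1$, we would have $M=wuv'\le0$, which is impossible. The last assertion holds because $(v/u)'=M/(wu^2)>0$.
\end{proof}

\begin{lemma}\label{lem:T1}
If $\gamma(\alpha)=0$ and $k\ge1$, then $T>0$ on $(-\infty,z_1]$.
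\end{lemma}

\begin{proof}
As $s\to-\infty$, we have $M\sim ju_*wv$ and $u'\to0$. So $T'>0$ and $T>0$ near $-\infty$, by \eqref{eq:der}. Suppose that $T$ has a first zero $s_1\le z_1$. All quantities below are evaluated at $s_1$.

Since $P,v,M>0$, identity \eqref{eq:conn} gives
\begin{equation}\label{eq:s1}
u'+\Lambda u<0 .
\end{equation}
Since $T'\le0$, system \eqref{eq:sys} gives $\Psi\le0$. As $D>0$, it follows from \eqref{eq:Psi} and \eqref{eq:s1} that
\begin{equation}\label{eq:s2}
u'+\lambda h(u)<0 .
\end{equation}
Because $h(u)\ge0$, it also follows that $cD\le u'(u'+\Lambda u)$, that is,
\[
(c-1)u'^2+cb\,uu'+c\,uf(u)\le0 .
\]
This excludes $s_1=z_1$. Dividing by $cu^2$, we find
\begin{equation}\label{eq:s3}
0<\frac{f(u)}u\le b\omega-\nu\omega^2 .
\end{equation}
By \eqref{eq:s1} and \eqref{eq:s3}, $c(a-b)<\omega<b/\nu$. Hence $a-b<b/(c-1)$, and so $1/\lambda<\varepsilon$. Now (C3) and \eqref{eq:s2} give
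\[
\beta-\frac{f(u)}u\le\frac{h(u)}u<\frac\omega\lambda<\varepsilon\omega .
\]
Adding this to \eqref{eq:s3}, we obtain
\[
\beta<(b+\varepsilon)\omega-\nu\omega^2\le\frac{(b+\varepsilon)^2}{4\nu},
\]
contrary to \eqref{eq:c2}.
\end{proof}

\section{Transition to later phases}

\subsection{The phase transition lemma}

\begin{lemma}[Phase transition lemma]\label{lem:pt}
Let $\gamma(\alpha)=0$ and $k=\mathcal N(\alpha)\ge0$. Then:
\begin{enumerate}
\item[(i)] $M>0$ on $(-\infty,0)$, and also $T>0$ there if $k\ge1$;
\item[(ii)] $(-1)^kv(0)>0$;
\item[(iii)] $v$ has no zero in Phase~1, exactly one zero in each later phase, and no zero in common with $u$.
\end{enumerate}
\end{lemma}

The proof rests on the sign of the off-diagonal coefficients in \eqref{eq:sys}.

\subsection{Positivity of $\Psi$}

\begin{lemma}\label{lem:Psi}
If $k\ge1$, then $\Psi>0$ on $[z_1,0)$.
\end{lemma}

\begin{proof}
Expand \eqref{eq:Psi}. The terms $ca\,uu'$ and $-\Lambda uu'$ combine to $cb\,uu'$, so that
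\[
\Psi=(c-1)u'^2+cb\Big(u-\frac{h(u)}{a+b}\Big)u'+c\,u\Big(f(u)-cb\,\frac{a-b}{a+b}\,h(u)\Big).
\]
By Lemma~\ref{lem:amp} and \eqref{eq:fh}, for $u\ne0$,
\[
0<\frac{h(u)}{(a+b)u}\le\frac{\beta A^2}b\le\frac13 .
\]
Using \eqref{eq:fh} once more, we get
\[
\Psi\ge c\Big[\nu u'^2-b|uu'|+\beta\big(1-(1+2bc)A^2\big)u^2\Big].
\]
By \eqref{eq:c1}, the quadratic form in brackets is positive definite. Finally, $(u,u')\ne(0,0)$.
\end{proof}

\subsection{Proof of the phase transition lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pt}]
{\bf Step 1. Positivity of $M$ and $T$.}
For $k=0$, assertion (i) is Lemma~\ref{lem:v1}. Let $k\ge1$. By Lemmas~\ref{lem:v1} and~\ref{lem:T1}, $M$ and $T$ are positive on $(-\infty,z_1]$. By Proposition~\ref{prop:P}, \eqref{eq:sys} is a linear system with continuous coefficients on $[z_1,0)$. Its off-diagonal coefficients $uh(u)/D$ and $a'\Psi/D$ are nonnegative, by \eqref{eq:fh} and Lemma~\ref{lem:Psi}. So on any compact subinterval of $[z_1,0)$ we have $M'\ge-CM$ and $T'\ge-CT$, as long as both functions are nonnegative. Hence neither of them can vanish. This proves (i).

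\medskip
\noindent{\bf Step 2. The last phase.}
The functions $M,Q,T,P$ do not change when $(u,v)$ is replaced by $(-u,-v)$. So we may assume that $u>0$ in the last phase, and we must show that $v(0)>0$. By (i), $v/u$ is increasing in this phase. Thus $v\ge-Cu$ near $s=0$, and $v(0)\ge0$.

Suppose that $v(0)=0$. Lemma~\ref{lem:decay} gives $M=O(|s|^{b+1})$ and $Q=O(|s|^b)$. Since $\Lambda=O(1/|s|)$, we get
\begin{equation}\label{eq:lim}
M\to0,\qquad T\to0\qquad\text{as }s\uparrow0 .
\end{equation}
For $k=0$ this contradicts Lemma~\ref{lem:v1}, so let $k\ge1$.

Since $v/u$ is increasing, $v$ has a fixed sign near $s=0$. If $v>0$ there, then $M$ is positive and increasing, contrary to \eqref{eq:lim}. So $v<0$ near $s=0$. By Proposition~\ref{prop:P}, $\omega$ is increasing in the last phase. Since $u(0)=0$, it follows that $\omega\to+\infty$. On the other hand, $\lambda\le c/2$ and $h(u)/u\to0$. Thus $u'+\lambda h(u)<0$ near $s=0$, and \eqref{eq:der} gives $T'>0$ there. Together with \eqref{eq:lim}, this yields $T<0$ near $s=0$, contrary to (i). This proves (ii).

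\medskip
\noindent{\bf Step 3. The zeros of $v$.}
At each zero $z_i$ of $u$ we have $-wu'v=M>0$. Thus $v(z_i)\ne0$, and $v/u$ tends to $+\infty$ on the left of $z_i$ and to $-\infty$ on the right. By (ii), $v/u\to+\infty$ as $s\uparrow0$. Since $v/u$ is strictly increasing in each phase, (iii) follows from this and Lemma~\ref{lem:v1}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the local behaviour of $\mathcal N$. The zeros of $u$ are simple, they stay away from $-\infty$ locally uniformly in $\alpha$, and $u$ is continuous in $(s,\alpha)$ up to $s=0$. Hence $\mathcal N$ is constant near every $\alpha$ with $\gamma(\alpha)\ne0$.

Now let $\gamma(\alpha)=0$ and $k=\mathcal N(\alpha)$. By Proposition~\ref{prop:basic}(iii), all $k$ zeros lie in $(-\infty,s_0)$, and $(-1)^ku(s_0)>0$. Both properties persist for $\tilde\alpha$ close to $\alpha$. By Lemma~\ref{lem:pt}(ii),
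\[
(-1)^k\gamma'(\alpha)=-(-1)^kv(0)<0 .
\]
So $(-1)^k\gamma(\tilde\alpha)$ is positive for $\tilde\alpha<\alpha$ and negative for $\tilde\alpha>\alpha$. There is at most one zero in $[s_0,0]$, and it is simple if it is interior. We conclude that, for $\tilde\alpha$ near $\alpha$,
\begin{equation}\label{eq:jump}
\mathcal N(\tilde\alpha)=k\quad\text{if }\tilde\alpha\le\alpha,\qquad
\mathcal N(\tilde\alpha)=k+1\quad\text{if }\tilde\alpha>\alpha .
\end{equation}

Thus the zeros of $\gamma$ are isolated, $\mathcal N$ is constant between them, and $\mathcal N$ increases by exactly one across each of them. By Proposition~\ref{prop:basic}, $\mathcal N$ starts at $0$, is finite, and tends to infinity. So for every $k\ge0$ there is exactly one zero $\alpha_k$ of $\gamma$ with $\mathcal N(\alpha_k)=k$. The sequence $\alpha_k$ increases to infinity. This proves (i).

Assertion (ii) follows from Lemma~\ref{lem:pt}, because every solution of the linearized equation that is bounded at $\rho=0$ is a multiple of $v$. For $\alpha<\alpha_0$ we have $\mathcal N(\alpha)=0$ and $\gamma(\alpha)>0$, so $\gamma'(\alpha)<0$ by Lemma~\ref{lem:v1}. Together with $\gamma(0+)=u_*$ and $\gamma(\alpha_0)=0$, this gives (iii). Finally, (iv) follows from \eqref{eq:jump} and Lemma~\ref{lem:amp}.
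\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Proposition~\ref{prop:reg}, $u(\cdot,\alpha)$ is a smooth profile if and only if $\Pi_b(\gamma(\alpha))=0$. The root $\gamma=0$ gives exactly the profiles $u_k$. The other roots in $(-u_*,u_*)$ are as follows.
\begin{itemize}
\item For $b=1$ there are none.
\item For $b=3$ they solve $f'(\gamma)=2$. So $\gamma=\pm\pi/6$ for (WM), and $\gamma=\pm1/\sqrt5$ for (YM).
\item For $b=5$ we have $\Pi_5(\gamma)=6f(\gamma)(196\gamma^4-77\gamma^2+1)$. So $\gamma^2=(11\pm\sqrt{105})/56$.
\end{itemize}
Each of these satisfies $\gamma^2>0.013>A^2$. By Lemma~\ref{lem:amp}, none is attained for $\alpha>\alpha_0$. By Theorem~\ref{thm:main}(iii), on $(0,\alpha_0)$ each positive root is attained exactly once, and no negative root is attained.
\end{proof}

\begin{remark}\label{rem:neg}
For (WM), the solutions with $\alpha<0$ are the reflections $\pi-u$ of those with $\alpha>0$. For (YM), a solution with $\alpha<0$ increases from $1$, since $(wu')'=-wf(u)>0$ while $u>1$. As $\Pi_b$ has no root greater than $1$, such a solution is never smooth on $[0,1]$ when $d$ is odd. So the restriction $\alpha>0$ loses nothing in Theorem~\ref{thm:smooth}.
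\end{remark}

\section{Proof of uniqueness for the heat flows}

We indicate what changes for \eqref{eq:heat}. In the variable $s=\log\rho\in\mathbb R$, the functions $u$ and $v=-\partial_\alpha u$ again solve the equations in \eqref{eq:u}, now with
\[
a=b-\tfrac12e^{2s},\qquad w=\exp\big(bs-\tfrac14e^{2s}\big),\qquad \mathcal A=-e^{-2s}L .
\]
The identities \eqref{eq:L} and the formulas for $M'$ and $Q'$ in \eqref{eq:der} remain valid, and so does the proof that $v>0$ up to the first zero of $u$. This time $a'<0$. As a result, the lower bound for the number of zeros of $v$ comes from $Q$ alone, and $T$ is not needed.

Suppose that $|u|$ reaches $u_*$ at a finite point. There $u'\ne0$, so $E>F(u_*)$, and this forces $a<0$. From then on $E$ increases, and by (C1) $|u'|$ stays above a positive constant. Hence $u$ is a shrinker if and only if $|u|<u_*$ on $\mathbb R$. All other solutions leave the strip $|u|<u_*$ transversally. In this section, $\mathcal N(\alpha)$ is the number of zeros of $u$ before it leaves the strip.

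Let $K=\max_{[-u_*,u_*]}|f'|$, and fix $s_0$ such that $-a\ge K+2$ on $[s_0,\infty)$. Suppose that $y''+ay'+gy=0$ with $|g|\le K$ on a subinterval of $[s_0,\infty)$. Then $\varrho=y'/y$ satisfies $\varrho'=-a\varrho-\varrho^2-g$. This has two consequences:
\begin{equation}\label{eq:cone}
\text{the inequality }\varrho>1\text{ persists},\qquad \varrho'<-\varrho^2\ \text{ when }\varrho\le-1 .
\end{equation}
We apply this to $y=u$ and $g=f(u)/u$. Just after a zero, $\varrho>1$. So $u$ has at most one zero in $[s_0,\infty)$ before it leaves the strip. A shrinker has no zero there, and it satisfies $|u'|\le|u|$ on $[s_0,\infty)$.

For a shrinker, therefore, $wu'\to0$ at both ends of $\mathbb R$. Since $(wu')'=-wf(u)$, it has $k\ge1$ zeros $z_1<\dots<z_k$. It is strictly monotone on $(-\infty,z_1]$, and $|u|$ increases on $[z_k,\infty)$. It has exactly one critical point $p_i$ in each interval $(z_i,z_{i+1})$, $1\le i\le k-1$. We put $p_0=-\infty$ and $p_k=\infty$.

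\begin{lemma}\label{lem:heat}
Let $u$ be a shrinker with $k$ zeros. Then $v$ has exactly $k$ zeros. For large $s$ it has the sign of $u$, and $v'/v>1$. Moreover, $v\notin L^2(e^{2s}w\,ds)$.
\end{lemma}

\begin{proof}
There is no zero of $v$ in $(-\infty,z_1]$. There is at most one in each interval $[z_i,z_{i+1}]$, and at most one in $[z_k,\infty)$. Indeed, if $u,v>0$ between two zeros of $v$, then $M$ increases from a nonnegative value to a nonpositive one. The other signs follow by symmetry. So $v$ has at most $k$ zeros.

Suppose that $v$ has no zero in $(p_{i-1},p_i)$. Changing the sign of $v$ if necessary, we assume that $u'v>0$ there. Then $Q'=e^{2s}wu'v>0$ and $Q(p_{i-1})\ge0$. If $i<k$, this contradicts $Q(p_i)=wu''v\le0$. If $i=k$, then
\[
\Big(\frac v{u'}\Big)'=-\frac{Q}{wu'^2}\to-\infty\qquad\text{as }s\to\infty,
\]
which contradicts $v/u'>0$. Thus $v$ has exactly $k$ zeros, and the last one, $\tau$, lies in $(z_k,\infty)$.

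On $(\tau,\infty)$ both $u$ and $v$ have the sign $(-1)^k$, and $M\ge M(\tau)>0$. Hence
\[
|v|\ge C^{-1}\int_\tau^sw^{-1}\ge C^{-1}e^{-2s}w^{-1}
\]
for large $s$, with a suitable constant $C$. So $v\notin L^2(e^{2s}w\,ds)$. Also $|v|$ grows faster than $e^s$, so $v'/v>1$ at some point beyond $\max\{s_0,\tau\}$. By \eqref{eq:cone}, this inequality persists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
The parameters of non-shrinkers form an open set, on which $\mathcal N$ is locally constant. Let $u=u(\cdot,\alpha)$ be a shrinker with $k$ zeros. Fix $s_1>s_0$ at which $uv>0$ and $v'/v>1$. For $\tilde\alpha\ne\alpha$ close to $\alpha$, put
\[
\tilde u=u(\cdot,\tilde\alpha),\qquad y=\frac{u-\tilde u}{\tilde\alpha-\alpha}.
\]
Then $\tilde u$ has $k$ zeros before $s_1$, and $uy>0$ and $y'/y>1$ at $s_1$. While $\tilde u$ stays in the strip, $y$ solves a linear equation to which \eqref{eq:cone} applies. So $y$ keeps its sign and grows exponentially, and $\tilde u$ must leave the strip.

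If $\tilde\alpha<\alpha$, it does so without a further zero. If $\tilde\alpha>\alpha$, it leaves on the opposite side, after exactly one further zero. Thus the parameters of shrinkers are isolated, and \eqref{eq:jump} holds at each of them.

For small $\alpha$ we have $u>0$ on $(-\infty,s_0]$, so $\mathcal N(\alpha)\le1$. The rescaling in the proof of Proposition~\ref{prop:basic}(iv) shows that $\mathcal N(\alpha)\to\infty$ as $\alpha\to\infty$. As in Section~5, there is exactly one shrinker for each $k\ge1$.

Conjugation by $\rho^j$ turns $\mathcal A$ into the radial Ornstein--Uhlenbeck operator in dimension $b+2+2j\ge5$, plus a bounded potential. So $\mathcal A$ is essentially self-adjoint and has discrete spectrum. We use Sturm's oscillation theorem \cite[Section~14]{We}: the $i$-th eigenfunction has $i-1$ zeros, and the number of negative eigenvalues equals the number of zeros of the regular solution of $\mathcal Av=0$.

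By Lemma~\ref{lem:heat}, there are exactly $k$ negative eigenvalues, and $0$ is not an eigenvalue. By \eqref{eq:L}, the bounded function $u'$ satisfies $\mathcal Au'=-u'$. It has $k-1$ zeros, so $-1$ is the $k$-th eigenvalue.
\end{proof}

\appendix
\section{Appendix: Proof of Proposition \ref{prop:reg}}

\begin{proof}
In the variable $x=1/\rho>1$, equation \eqref{eq:profile} reads
\[
(x^2-1)u_{xx}-(b-1)xu_x+f(u)=0 .
\]
Put $\ell=(b-1)/2$ and $y_i=\partial_x^iu$. Differentiating $i$ times gives
\begin{equation}\label{eq:rec}
\partial_x\big[(x^2-1)^{i-\ell}y_{i+1}\big]=(x^2-1)^{i-\ell-1}g_i,\qquad g_i:=i(b-i)y_i-\partial_x^if(u).
\end{equation}
Here $g_i$ is a smooth function of $y_0,\dots,y_i$. Assume that these functions are continuous at $x=1$, as $y_0$ is by hypothesis.

If $i<\ell$, then \eqref{eq:rec} and l'H\^opital's rule show that $y_{i+1}$ is continuous at $1$, with
\[
y_{i+1}(1)=\frac{g_i(1)}{2(i-\ell)} .
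\]
So $y_0,\dots,y_\ell$ are always continuous at $1$, and this recursion determines $g_\ell(1)$. We find $g_0=-f$ for $b=1$, and $g_1=(2-f')f/2$ for $b=3$. For $b=5$ we find $g_2=(6-f')y_2-f''y_1^2$, with $y_1=f/4$ and $y_2=(f'-4)y_1/2$. In each case $g_\ell(1)$ is a nonzero multiple of $\Pi_b(\gamma)$.

If $i=\ell$, then \eqref{eq:rec} reads $(x^2-1)\partial_xy_{\ell+1}=g_\ell$. Smoothness therefore requires $g_\ell(1)=0$. Conversely, assume $g_\ell(1)=0$. Since $y_{\ell+1}=O(|\log(x-1)|)$, we have $g_\ell=O((x-1)^{1/2})$. So $y_{\ell+1}$ is continuous at $1$.

If $i>\ell$, then $(x^2-1)^{i-\ell}y_{i+1}$ has a limit at $1$, by \eqref{eq:rec}. This limit is zero, since otherwise $y_i$ would be unbounded. Integrating \eqref{eq:rec} from $1$ shows that $y_{i+1}$ is continuous at $1$. By induction, all derivatives of $u$ extend continuously to $x=1$.
\end{proof}

\end{document}
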